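\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\D}{\mathrm D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\FL}{\F\langle\Lambda\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}

\title{Free power series through difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

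\begin{document}

\begin{abstract}
Klep and \v Spenko used the invariant theory of matrices to expand analytic free maps, with or without involution, into series of generalized polynomials. We give a short proof of their theorem from the chain rule and linear algebra. An off-diagonal block of the derivative at a direct sum serves as a difference quotient, and it is again free in each argument. This yields a Hadamard lemma for free maps, whose iteration is the expansion. A single argument covers scalar and non-scalar points and identifies the algebra of coefficients. Two examples mark the limits of the statement.
\end{abstract}

\maketitle

\section{Introduction}

Power series expansions are a basic tool of free analysis \cite{Tay,Voc10,KV}. For maps that respect all similarities they are obtained by evaluating on block triangular matrices. This method does not apply to {\em free maps with involution}, which respect only orthogonal similarity and need not send triangular matrices to triangular ones. Klep and \v Spenko \cite{KS} established expansions for these maps by invariant theory. Their proof uses the first fundamental theorems for matrix concomitants and the lower bound on degrees of trace identities \cite{Pro,Raz}. At a non-scalar point it also needs block versions of these results, a conjugation argument that locates the coefficients, and the generation of simple algebras with involution by their skew elements. We know of no other proof in the presence of an involution.

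The purpose of this paper is to prove the expansion theorem with none of these tools. We show that a smooth free map can be written near a point $A$ as
\[
f(X)=f(A)+\sum_{u,b}f^{ub}(X)\,u(X-A)\,b,
\]
where $u$ runs over the letters $x_k$ (resp.~$x_k,x_k^t$), $b$ runs over a basis of the coefficient algebra, and {\em the $f^{ub}$ are again smooth free maps}. Substituting this identity into itself produces the series.

For maps without involution, iterating a first order difference formula is the method of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite[Chapters 2--4]{KV}; see also \cite{KVV} for the constraints on the coefficients at non-scalar points. The tensor form of the difference quotient is Voiculescu's \cite{Voc04}. Differentiating along a unitary orbit through a direct sum is due to Pascoe and Tully-Doyle \cite[Lemma 2.3, Proposition 2.5]{PT}. It is used in \cite[Lemma 3.5]{KS} to prove injectivity, and related formulas appear in \cite[Section 3]{HK}. What we add is that the derivative splits into difference quotients, one for each letter, that are free in each argument. This closes the induction and also determines the coefficient algebra.

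The results are listed below in the order in which they are proved; the terminology is explained in Section \ref{sec2}.
\begin{enumerate}[\rm (1)]
\item Smooth free maps, with or without involution, satisfy a Hadamard lemma (Proposition \ref{had}).
\item Analytic free maps have unique expansions into generalized polynomials (Theorem \ref{main}). This gives \cite[Theorems 3.3, 4.7, 4.10]{KS} (Corollary \ref{three}).
\item A free map whose levels are polynomials of bounded degree is a free polynomial \cite[Proposition 3.1]{KS} (Corollary \ref{poly}).
\item Section \ref{ex} shows that the statements of \cite{KS} need two qualifications. Over $\RR$, convergence on the whole given ball requires ``analytic'' to mean ``represented there by the Taylor series'', which is how the word is used in the proofs of \cite{KS}. Over $\CC$, the coefficients of a map with involution at a non-real point lie in the double centralizer of $A,A^t$, but not always in $\CC\langle A,A^t\rangle$. Theorem \ref{main} covers both situations.
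\end{enumerate}
The unitary groups are treated in Appendix \ref{apU}. We do not revisit the inverse function theorems of \cite{KS}.

\section{Preliminaries}\label{sec2}

In this section we fix notation and record two facts from linear algebra.

\subsection{Notation}
Let $\F\in\{\RR,\CC\}$ and $M_n=M_n(\F)$, and let $M_{N,n}$ be the space of $N\times n$ matrices over $\F$. The norm of $X\in M_n^g$ is the largest operator norm of its entries $X_1,\dots,X_g$. The symbol $G$ stands for one of the sequences of groups $\GL=(\GL_n(\F))_n$ and $\OO=(\OO_n(\RR))_n$. The set of {\bf letters} is
\[
\Lambda=\{x_1,\dots,x_g\}\ \text{ if }G=\GL,\qquad
\Lambda=\{x_1,x_1^t,\dots,x_g,x_g^t\}\ \text{ if }G=\OO.
\]
For $u=x_k$ (resp.~$u=x_k^t$) we put $u(X)=X_k$ (resp.~$u(X)=X_k^t$).

For a tensor $T=\sum L_i\otimes R_i\in M_N\otimes M_n$ and $V\in M_{N,n}$ write
\[
T\#V=\sum L_iVR_i.
\]
Every linear map $M_{N,n}\to M_{N,n}$ has this form for exactly one $T$, as one sees on matrix units.

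\subsection{Free Sets and Free Maps}
A {\bf $G$-free set} is a sequence of sets $\cU[N]\subseteq M_N^g$ closed under direct sums and under simultaneous conjugation by $G_N$. A {\bf $G$-free map} on $\cU$ is a sequence of maps $f[N]:\cU[N]\to M_N$ with
\begin{align}
f(\s X\s^{-1})&=\s f(X)\s^{-1}\qquad(\s\in G_N),\label{sim}\\
f(X\oplus Y)&=f(X)\oplus f(Y).\label{sum}
\end{align}
For $A\in M_n^g$ and a sequence $\delta=(\delta_s)_s$ of positive numbers, let
\[
\cB(A,\delta)=\bigcup_s\big\{X\in M_{ns}^g\mid \|X-A^{\oplus s}\|<\delta_s\big\}.
\]

Such a ball need not be closed under direct sums, so we work with a slightly larger class of maps. A {\bf domain} is a sequence $\Omega$ of open, $G_N$-invariant, possibly empty sets $\Omega[N]\subseteq M_N^g$. A {\bf smooth free map} on $\Omega$ is a sequence of maps $f[N]:\Omega[N]\to M_N$ that are $C^\infty$ (holomorphic if $\F=\CC$), satisfy \eqref{sim}, and satisfy \eqref{sum} whenever $X,Y,X\oplus Y\in\Omega$.

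\subsection{Generalized Polynomials}
Let $B$ be a unital subalgebra of $M_n$. A {\bf generalized polynomial} over $B$ is an element of the free product $B\ast\FL$. The homogeneous ones of degree $m$ are the sums of monomials
\[
b_0u_1b_1\cdots u_mb_m\qquad(b_i\in B,\ u_i\in\Lambda).
\]
They form a direct sum of copies of $B^{\otimes(m+1)}$, one for each word $u_1\cdots u_m$. A generalized polynomial is evaluated on $M_{ns}^g$ by letting $b\in B$ act as $b^{\oplus s}$.

Write $C(S)$ for the centralizer of $S\subseteq M_n$. The {\bf coefficient algebra} of $A\in M_n^g$ is
\[
B_A=C\big(C(\{u(A)\mid u\in\Lambda\})\big).
\]
The following is von Neumann's double commutant theorem for matrices, with its usual proof.

\begin{lemma}\label{vN}
If the unital algebra $S$ generated by the $u(A)$, $u\in\Lambda$, is closed under the conjugate transpose, then $B_A=S$.
\end{lemma}

\begin{proof}
Let $P:M_n\to S$ be the orthogonal projection for the trace inner product. Both $S$ and $S^\perp$ are invariant under left multiplication by $S$, so $P$ commutes with these multiplications. Splitting $M_n$ into columns, $P$ becomes an $n\times n$ block matrix with blocks in $C(S)$. Thus $P$ commutes with left multiplication by any $b\in B_A$, and $b=bP(I)=P(b)\in S$. The inclusion $S\subseteq B_A$ is clear.
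\end{proof}

\section{Difference Quotients and a Free Hadamard Lemma}\label{sec3}

In this section we define the difference quotients, show that they are free, and deduce the Hadamard lemma. Throughout, $G\in\{\GL,\OO\}$ and $f$ is a smooth free map on a domain $\Omega$.

\subsection{Difference Quotients}
For $u\in\Lambda$ and $V\in M_{N,n}$, let $E_u(V)\in M_{N+n}^g$ be the tuple whose $k$-th entry is
\[
\begin{pmatrix}0&V\\0&0\end{pmatrix}\ \text{ if }u=x_k,\qquad
\begin{pmatrix}0&0\\V^t&0\end{pmatrix}\ \text{ if }u=x_k^t,
\]
and whose other entries are zero. If $X\in\Omega[N]$, $Y\in\Omega[n]$ and $X\oplus Y\in\Omega$, we define the {\bf difference quotient} $\partial_uf(X,Y)\in M_N\otimes M_n$ by
\begin{equation}\label{def}
\partial_uf(X,Y)\#V=\Big(\D f(X\oplus Y)\big(E_u(V)\big)\Big)_{12}.
\end{equation}
Here $\D f$ is the derivative and the subscript selects the upper right block.

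\begin{lemma}\label{diff}
For such $X,Y$ and all $V\in M_{N,n}$,
\begin{equation}\label{eq:diff}
f(X)V-Vf(Y)=\sum_{u\in\Lambda}\partial_uf(X,Y)\#\big(u(X)V-Vu(Y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are $\F$-linear in $V$, so we may take $V$ real. Put $Z=X\oplus Y$ and
\[
a=\begin{pmatrix}0&V\\0&0\end{pmatrix}\ \text{ if }G=\GL,\qquad
a=\begin{pmatrix}0&V\\-V^t&0\end{pmatrix}\ \text{ if }G=\OO.
\]
Then $e^{\e a}\in G_{N+n}$ for real $\e$. Differentiating $f(e^{-\e a}Ze^{\e a})=e^{-\e a}f(Z)e^{\e a}$ at $\e=0$ gives
\begin{equation}\label{orbit}
\D f(Z)(Za-aZ)=f(Z)a-af(Z).
\end{equation}
The diagonal blocks of $Z_ka-aZ_k$ vanish, and its upper right block is $X_kV-VY_k$. Its lower left block is $0$ if $G=\GL$, and $(X_k^tV-VY_k^t)^t$ if $G=\OO$. Hence
\[
Za-aZ=\sum_{u\in\Lambda}E_u\big(u(X)V-Vu(Y)\big).
\]
Since $f(Z)=f(X)\oplus f(Y)$, the upper right block of \eqref{orbit} is \eqref{eq:diff}.
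\end{proof}

\begin{corollary}\label{value}
If $A,A\oplus A\in\Omega$, then $f(A)\in B_A$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:diff} with $X=Y=A$ and any $V$ that commutes with all $u(A)$.
\end{proof}

The next lemma says that $\partial_uf$ is free in each of its arguments.

\begin{lemma}\label{free}
Let $u\in\Lambda$.
\begin{enumerate}[\rm (1)]
\item For $Y\in\Omega[n]$ and a linear functional $\lambda$ on $M_n$, the map $X\mapsto(\id\otimes\lambda)\,\partial_uf(X,Y)$ is a smooth free map on the domain $\{X\in\Omega\mid X\oplus Y\in\Omega\}$.
\item For $X\in\Omega[N]$ and a linear functional $\mu$ on $M_N$, the map $Y\mapsto(\mu\otimes\id)\,\partial_uf(X,Y)$ is a smooth free map on the domain $\{Y\in\Omega\mid X\oplus Y\in\Omega\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smoothness is clear from \eqref{def}. For $\s\in G_N$ and $\tau\in G_n$, conjugation by $\s\oplus\tau$ sends $E_u(V)$ to $E_u(\s V\tau^{-1})$; for $u=x_k^t$ this uses that $\s,\tau$ are orthogonal. Thus \eqref{sim} gives
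\begin{equation}\label{equi}
\partial_uf(\s X\s^{-1},\tau Y\tau^{-1})\#(\s V\tau^{-1})=\s\big(\partial_uf(X,Y)\#V\big)\tau^{-1}.
\end{equation}
In other words, conjugating $X$ by $\s$ and $Y$ by $\tau$ conjugates the two tensor factors by $\s$ and $\tau$. So both maps satisfy \eqref{sim}.

Now let $X'$, $X$ and $X'\oplus X$ lie in the domain in (1). We have
\[
X'\oplus X\oplus Y+\e E_u\begin{pmatrix}0\\V\end{pmatrix}
=X'\oplus\big(X\oplus Y+\e E_u(V)\big),
\]
and for small $\e$ this point and its two summands lie in $\Omega$. Apply \eqref{sum} and differentiate at $\e=0$. This proves the case $V'=0$ of
\begin{equation}\label{stack}
\partial_uf(X'\oplus X,Y)\#\begin{pmatrix}V'\\V\end{pmatrix}
=\begin{pmatrix}\partial_uf(X',Y)\#V'\\ \partial_uf(X,Y)\#V\end{pmatrix}.
\end{equation}
The case $V=0$ follows by exchanging $X$ and $X'$ with a permutation matrix in \eqref{equi}, and the general case follows by adding the two. Write $\partial_uf(\,\cdot\,,Y)=\sum_jL_j(\,\cdot\,)\otimes R_j$ for a fixed basis $(R_j)$ of $M_n$. Since a tensor is determined by its action, \eqref{stack} says that $L_j(X'\oplus X)=L_j(X')\oplus L_j(X)$ for all $j$. This proves (1).

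For (2) the same steps apply to block rows, starting from
\[
X\oplus Y\oplus Y'+\e E_u\begin{pmatrix}V&0\end{pmatrix}
=\big(X\oplus Y+\e E_u(V)\big)\oplus Y'.\qedhere
\]
\end{proof}

\subsection{A Free Hadamard Lemma}

\begin{proposition}\label{had}
Let $A\in M_n^g$ satisfy $A^{\oplus s}\in\Omega$ for all $s$, and let $\beta$ be a basis of $B_A$. The domain
\[
\Omega'=\{X\in\Omega\mid X\oplus A\in\Omega,\ X\oplus A\oplus A\in\Omega\}
\]
contains all $A^{\oplus s}$, and there are smooth free maps $f^{ub}$ on $\Omega'$ such that
\begin{equation}\label{eq:had}
f(X)=f(A)^{\oplus s}+\sum_{u\in\Lambda,\ b\in\beta}f^{ub}(X)\,u(X-A^{\oplus s})\,b^{\oplus s}
\end{equation}
for all $s$ and all $X\in\Omega'[ns]$.
\end{proposition}

\begin{proof}
Let $X\in\Omega'[N]$. Each map in Lemma \ref{free}(2) is defined at $A$ and at $A\oplus A$, so its value at $A$ lies in $B_A$ by Corollary \ref{value}. As $\mu$ is arbitrary, $\partial_uf(X,A)\in M_N\otimes B_A$. Hence we can write
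\[
\partial_uf(X,A)=\sum_{b\in\beta}f^{ub}(X)\otimes b,
\]
and the $f^{ub}$ are smooth free maps on $\Omega'$ by Lemma \ref{free}(1).

Now let $N=ns$, and let $V\in M_{ns,n}$ be the inclusion of one of the $s$ summands of $(\F^n)^{\oplus s}$. Then $Vc=c^{\oplus s}V$ for all $c\in M_n$, so \eqref{eq:diff} with $Y=A$ reads
\[
\big(f(X)-f(A)^{\oplus s}\big)V=\sum_{u,b}f^{ub}(X)\,u(X-A^{\oplus s})\,b^{\oplus s}\,V.
\]
This holds for each of the $s$ inclusions, which proves \eqref{eq:had}.
\end{proof}

\section{Power Series Expansions about Scalar and Non-scalar Points}\label{sec4}

We prove the expansion theorem in Subsection \ref{ss:an} and apply it to polynomial maps in Subsection \ref{ss:pol}. As before, $G\in\{\GL,\OO\}$.

\subsection{Analytic Free Maps}\label{ss:an}

\begin{theorem}\label{main}
Let $f$ be a $G$-free map on a $G$-free set $\cU$, and let $A\in M_n^g$. Suppose that $\cB(A,\delta)\subseteq\cU$ and that $f$ is $\F$-analytic on $\cB(A,\delta)$. Then there are unique generalized polynomials $f_m\in B_A\ast\FL$, homogeneous of degree $m$ or zero, such that
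\begin{equation}\label{series}
f(X)=\sum_{m=0}^\infty f_m(X-A^{\oplus s})\qquad(X\in M_{ns}^g)
\end{equation}
holds, with convergence in norm, on some ball $\cB(A,\delta')$.

On each level, \eqref{series} is the Taylor series of $f[ns]$ at $A^{\oplus s}$. One can take $\delta'=\delta$ if $\F=\CC$, and also if $\F=\RR$ and each $f[ns]$ is represented by its Taylor series on $\cB(A,\delta)[ns]$.
\end{theorem}

We begin with existence. Uniqueness will come from Lemma \ref{test}.

\begin{proof}[Proof of the existence]
The $G$-conjugates of the points of $\cB(A,\delta)$ form a domain $\Omega\subseteq\cU$, on which $f$ is a smooth free map by \eqref{sim}. Fix a basis $\beta$ of $B_A$ and consider the monomials
\[
w=u_1b_1\cdots u_mb_m\qquad(u_i\in\Lambda,\ b_i\in\beta),\qquad |w|=m.
\]
Put $f^\emptyset=f$ and $\Omega^{(0)}=\Omega$. Using Proposition \ref{had}, define recursively the smooth free maps $f^{ubw}=(f^w)^{ub}$ on $\Omega^{(m+1)}=(\Omega^{(m)})'$, where $m=|w|$. Each $\Omega^{(m)}$ contains all $A^{\oplus s}$.

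For $X\in\Omega^{(m)}[ns]$ and $H=X-A^{\oplus s}$ we have
\begin{equation}\label{taylor}
f(X)=\sum_{|w|<m}f^w(A)^{\oplus s}\,w(H)+\sum_{|w|=m}f^w(X)\,w(H).
\end{equation}
Indeed, this is trivial for $m=0$, and substituting \eqref{eq:had} for each $f^w(X)$ in the last sum takes $m$ to $m+1$. Set
\[
f_m=\sum_{|w|=m}f^w(A)\,w.
\]
By Corollary \ref{value}, $f_m\in B_A\ast\FL$. The last sum in \eqref{taylor} is $O(\|H\|^m)$ as $H\to0$, for every $m$ and $s$. Therefore $\sum_mf_m(H)$ is the Taylor series of $f[ns]$ at $A^{\oplus s}$.

Being analytic, $f[ns]$ is the sum of this series near $A^{\oplus s}$. If $\F=\CC$ and $\|H\|<\delta_s$, then $z\mapsto f(A^{\oplus s}+zH)$ is holomorphic on a disc of radius greater than $1$, so its Taylor series $\sum_m z^mf_m(H)$ converges to it at $z=1$. The assertion for $\F=\RR$ is immediate.
\end{proof}

The test matrices in the next proof are block versions of those in \cite[Lemma 3.6]{KS}.

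\begin{lemma}\label{test}
A homogeneous generalized polynomial $p$ of degree $m$ that vanishes on $M_{n(m+1)}^g$ is zero.
\end{lemma}

\begin{proof}
Fix a word $u_1\cdots u_m$, and let $\sum b_0\otimes\cdots\otimes b_m$ be the corresponding component of $p$. Given $Z_1,\dots,Z_m\in M_n$, define $H\in M_{n(m+1)}^g$ as follows. For each $i$, put $Z_i$ in block $(i,i+1)$ of $H_k$ if $u_i=x_k$, and put $Z_i^t$ in block $(i+1,i)$ of $H_k$ if $u_i=x_k^t$. All other blocks are zero.

Every $u(H)$ is block tridiagonal, and its block $(i,i+1)$ is $Z_i$ if $u=u_i$ and $0$ otherwise. A product of $m$ such matrices can reach block $(1,m+1)$ only along the superdiagonal. So this block of $p(H)$ equals $\sum b_0Z_1b_1\cdots Z_mb_m$. As the $Z_i$ run over the matrix units, its entries run over all coordinates of $\sum b_0\otimes\cdots\otimes b_m$. Hence this tensor is zero.
\end{proof}

\begin{proof}[Proof of the uniqueness]
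If \eqref{series} holds on some ball, then for every $H\in M_{ns}^g$ we have $f(A^{\oplus s}+\e H)=\sum_m\e^mf_m(H)$ for small $\e$. Thus $f$ determines all the values $f_m(H)$, and they determine $f_m$ by Lemma \ref{test}.
\end{proof}

We now read off the three cases stated in \cite[Theorems 3.3, 4.7, 4.10]{KS}.

\begin{corollary}\label{three}
In Theorem \ref{main}:
\begin{enumerate}[\rm (1)]
\item if $A\in\F^g$ is a scalar point, then $f_m\in\F\langle x\rangle$ for $G=\GL$ and $f_m\in\F\langle x,x^t\rangle$ for $G=\OO$;
\item if $G=\GL$, then $f_m\in C(C(\F\langle A\rangle))\ast\F\langle x\rangle$;
\item if $G=\OO$ and $A$ is real, as it always is for $\F=\RR$, then $f_m\in\F\langle A,A^t\rangle\ast\F\langle x,x^t\rangle$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $B_A=\F$. Part (2) is the definition of $B_A$, and (3) follows from Lemma \ref{vN}.
\end{proof}

\begin{remark}
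Analyticity was needed only for convergence. Formula \eqref{taylor} holds for all smooth free maps, including non-analytic ones such as \cite[Example 6.3]{KS}.
\end{remark}

\subsection{Polynomial Free Maps}\label{ss:pol}

\begin{corollary}\label{poly}
Let $f$ be a $G$-free map on $\bigcup_NM_N^g$ whose levels $f[N]$ are polynomial maps with $\max_N\deg f[N]=d$. Then $f$ is given by an element of $\FL$ of degree $d$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} at $0\in\F^g$. Each $f[N]$ equals its Taylor polynomial $f_0+\dots+f_d$, and $f_d\ne0$ because some level has degree $d$.
\end{proof}

\begin{remark}
The description of generalized polynomials in \cite[Proposition 4.3]{KS} follows as well. Identify $M_{ns}=M_s\otimes M_n$. Let $f:M_{ns}^g\to M_{ns}$, $s\ge1$, be polynomial maps of bounded degree that respect direct sums and conjugation by $G_s\otimes I_n$. Write
\[
X_k=\sum_{i,j}Y_{ij}^{(k)}\otimes e_{ij},\qquad f(X)=\sum_{p,q}f_{pq}(Y)\otimes e_{pq}.
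\]
Each $f_{pq}$ is a $G$-free map of $gn^2$ variables, hence a free polynomial by Corollary \ref{poly}. Since $Y_{ij}^{(k)}\otimes I_n=\sum_re_{ri}X_ke_{jr}$ and $(Y_{ij}^{(k)})^t\otimes I_n=\sum_re_{rj}X_k^te_{ir}$, we get $f\in M_n\ast\FL$.
\end{remark}

\section{Examples}\label{ex}

The examples in this section show that the condition for $\delta'=\delta$ in Theorem \ref{main}, and the reality of $A$ in Corollary \ref{three}(3), cannot be dropped.

\begin{example}
Let $\F=\RR$ and $g=1$, and let $f(X)=(I+X^2)^{-1}$ on the set where the inverse exists. This map is $\GL$-free, hence $\OO$-free. It is defined and real analytic at every point of $\cB(0,\delta)$ for $\delta=(2,1,1,\dots)$. Its series $\sum_j(-1)^jx^{2j}$ diverges at the point $1\in\cB(0,\delta)[1]$.
\end{example}

For $G=\GL$ it is known that $f(A)$ need not lie in $\CC\langle A\rangle$ \cite{AM}. The same happens for complex maps with involution. This does not affect the real case, the only one covered by \cite[Lemma 4.6]{KS}, on which \cite[Theorem 4.10]{KS} is based.

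\begin{example}
Let $\F=\CC$ and $g=2$. If $X_1$ has no eigenvalue of real part $\frac12$, let $P$ be its Riesz projection for the half-plane $\operatorname{Re}z>\frac12$. Let $\cU$ consist of the pairs $(X_1,X_2)$ for which $P$ is defined and
\[
PX_2:\ker P\to\operatorname{ran}P
\]
is bijective. Define $f(X)$ to be the inverse of this bijection on $\operatorname{ran}P$, and zero on $\ker P$. The construction respects direct sums and similarity, so $f$ is $\GL$-free and hence $\OO$-free. Since $P$ is holomorphic in $X_1$, its kernel and range have local holomorphic frames. Thus $\cU$ is open on each level and $f$ is holomorphic.

Take $v=(1,-i)^t$ and $A=\big(\frac12v\bar v^{\,t},\frac12vv^t\big)$. In the basis $v,\bar v$ of $\CC^2$,
\[
A_1=e_{11},\qquad A_1^t=e_{22},\qquad A_2=A_2^t=e_{12}.
\]
So $A\in\cU$, and $\CC\langle A,A^t\rangle$ is the algebra of upper triangular matrices in this basis. It does not contain the constant term $f_0=f(A)=e_{21}$ of the expansion. Here $B_A=M_2$.
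\end{example}

\appendix
\section{$\U$-Free Maps}\label{apU}

The proof also applies to the unitary groups $G=\U=(\U_n(\CC))_n$. Take $\F=\CC$ and $\Lambda=\{x_1,x_1^*,\dots,x_g,x_g^*\}$, replace transposes by conjugate transposes, and understand smoothness in the real sense. Two points need attention.

First, the right-hand side of \eqref{def} is a priori only $\RR$-linear in $V$. Conjugation by $iI_N\oplus I_n$ fixes $X\oplus Y$, sends $E_u(V)$ to $E_u(iV)$, and multiplies upper right blocks by $i$. So by \eqref{sim} the right-hand side is $\CC$-linear, and $\partial_uf$ is defined. Second, in Lemma \ref{diff} no reduction to real $V$ is needed, because $a=\left(\begin{smallmatrix}0&V\\-V^*&0\end{smallmatrix}\right)$ is skew-Hermitian for every $V$.

The remaining arguments are unchanged, and Lemma \ref{vN} gives $B_A=\CC\langle A,A^*\rangle$. We obtain the results of \cite[Appendix A]{KS} in the following form.

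\begin{theorem}
Let $f$ be a $\U$-free map that is defined and $\RR$-analytic on $\cB(A,\delta)$. Then $f$ has a unique expansion \eqref{series} with $f_m\in\CC\langle A,A^*\rangle\ast\CC\langle x,x^*\rangle$ homogeneous of degree $m$ or zero. It converges as in the real case of Theorem \ref{main}. In particular, a $\U$-free map on $\bigcup_NM_N^g$ whose levels are polynomials of bounded degree in the entries and their conjugates is a free polynomial in $x,x^*$.
\end{theorem}

\end{document}
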